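\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools,enumitem,geometry,esint,hyperref}

\setlist[enumerate,1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\R{\mathbb R}
\newcommand\loc{\mathrm{loc}}
\newcommand\B{\mathcal B}
\newcommand\M{\mathrm M}
\newcommand\Mu{\widetilde{\mathrm M}}
\newcommand\Mc{\mathrm M^{\mathrm c}}
\newcommand\N{\mathrm N}
\newcommand\BV{\mathrm{BV}}
\newcommand\lm[1]{\mathcal L(#1)}
\DeclareMathOperator\var{var}

\begin{document}

\title{A Short Proof of the Endpoint Sobolev Bounds for Fractional Maximal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(1\leq p<\infty\), \(0<\alpha\leq d/p\) and \(1/q=1/p-\alpha/d\).
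We give a short proof of Weigt's theorem that the centered and the uncentered fractional maximal function of \(f\in W^{1,p}(\R^d)\) have a weak gradient with
\(\|\nabla\M_\alpha f\|_q\leq C_{d,\alpha}\|\nabla f\|_p\),
including the case \(p=1\), \(f\in\BV(\R^d)\).
One argument covers all dimensions, all exponents and both operators, and its constant does not depend on \(p\).
We apply the Sobolev-Poincar\'e inequality to a power of a truncation of \(f\) and then change the order of integration.
No selection of balls, dyadic cubes, coarea formula or result for \(\alpha=0\) is needed.
\end{abstract}

\section{Introduction}

For an open ball \(B=B(z,r)\subset\R^d\) and \(s>0\) we write \(r(B)=r\) and \(sB=B(z,sr)\), and for \(f\in L^1_\loc(\R^d)\) we set
\[
f_B=\fint_B|f|=\frac1{\lm B}\int_B|f|,
\]
where \(\mathcal L\) is Lebesgue measure.
Given \(0\leq\alpha\leq d\), the centered and the uncentered fractional maximal function of \(f\) are
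\[
\Mc_\alpha f(x)=\sup_{r>0}r^\alpha f_{B(x,r)},
\qquad
\Mu_\alpha f(x)=\sup_{B\ni x}r(B)^\alpha f_B.
\]

The choice \(\alpha=0\) gives the Hardy-Littlewood maximal operators.
Their regularity theory goes back to Kinnunen's bound on \(W^{1,p}(\R^d)\) for \(p>1\) in \cite{Kinnunen}, and to the question of Haj\l{}asz and Onninen in \cite{HO} whether the gradient estimate survives at \(p=1\).
On the line, Tanaka answered it in \cite{Tanaka} for the uncentered operator and Kurka in \cite{Kurka} for the centered one.
In higher dimensions Weigt bounded the variation of the dyadic maximal function in \cite{WeigtDyadic} and of the uncentered maximal function over cubes in \cite{WeigtCubes}.
The centered operator is treated in recent preprints, by OpenAI in \cite{OpenAI} for \(d=2\) and by Long in \cite{Long} for \(d\geq2\).
We use none of these results.

Our subject is the following theorem for \(\alpha>0\), which is due to Weigt \cite[Theorem~1.1]{Weigt}.
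There it is stated with a constant that may also depend on \(p\).

\begin{theo}
\label{theo_main}
Let \(1\leq p<\infty\) and \(0<\alpha\leq d/p\), define \(q\in(1,\infty]\) by \(1/q=1/p-\alpha/d\), and let \(\M_\alpha\in\{\Mc_\alpha,\Mu_\alpha\}\).
If \(f\in W^{1,p}(\R^d)\), then \(\M_\alpha f\) is weakly differentiable and
\begin{equation}
\label{eq_main}
\|\nabla\M_\alpha f\|_q\leq C_{d,\alpha}\|\nabla f\|_p.
\end{equation}
For \(p=1\) the same is true for every \(f\in\BV(\R^d)\), with the total variation \(\var f\) in place of \(\|\nabla f\|_1\).
\end{theo}

The proof of Theorem~\ref{theo_main} is in Section~\ref{subsec_gradient}.
Kinnunen and Saksman obtained the case \(p>1\) in \cite{KS}.
Carneiro and Madrid settled \(p=1\), \(\alpha\geq1\) in \cite{CM}, and also the uncentered operator on the line.
For \(p=1\) and \(0<\alpha<1\), radial functions were treated by Luiro and Madrid in \cite{LM} and by Beltran and Madrid in \cite{BM}.
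Beltran, Ramos and Saari handled lacunary radii and smooth kernels for \(d\geq2\) in \cite{BRS}, using Fourier analysis and a Besov embedding of \(\BV\).
After Weigt had proved the general case, Beltran, Gonz\'alez-Riquelme, Madrid and Weigt used it in \cite{BGMW} to prove the corresponding continuity on \(W^{1,1}(\R^d)\).

The only earlier proof of the whole theorem that we know of is the one in \cite{Weigt}.
It selects maximizing balls by a Vitali type procedure, transfers them to \(3^d\) dyadic grids and splits the resulting cubes according to the density of a superlevel set.
The two classes are then estimated with the coarea formula, the relative isoperimetric inequality and a result for \(\alpha=0\) from \cite{WeigtDyadic}.
Our contribution is to replace all of these steps by one weighted inequality on a single ball, Lemma~\ref{lem_weighted}, and one elementary integral estimate, Lemma~\ref{lem_kernel}.

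As in \cite{Weigt}, the gradient is controlled by a maximal function over a restricted family of balls.
Fix \(0<\alpha\leq d\) and put \(c=8^{1/\alpha}\).
We call a ball \(B\) \emph{dominant} if
\begin{equation}
\label{eq_dominant}
\sup_{s\geq1}s^\alpha f_{sB}<2f_B,
\end{equation}
and we denote the set of dominant balls by \(\B=\B(f)\).
A dominant ball satisfies \(f_B>0\) and \(f_{cB}\leq f_B/4\).
For \(\gamma\geq0\) define
\[
\N_\gamma f(x)=\sup\bigl\{r(B)^{\gamma-1}f_B:B\in\B(f),\ x\in cB\bigr\},
\]
with \(\sup\emptyset=0\).
Since balls are open, \(\N_\gamma f\) is lower semicontinuous.

\begin{theo}
\label{theo_restricted}
Let \(1\leq p<\infty\), \(0<\alpha\leq d\) and \(0\leq\gamma\leq d/p\), and let \(1/q=1/p-\gamma/d\).
If \(f\in W^{1,p}(\R^d)\), then
\[
\|\N_\gamma f\|_q\leq C_{d,\alpha}\|\nabla f\|_p.
\]
For \(p=1\) the same is true for every \(f\in\BV(\R^d)\), with \(\var f\) in place of \(\|\nabla f\|_1\).
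\end{theo}

The proof of Theorem~\ref{theo_restricted} is in Section~\ref{sec_restricted}.

\begin{rem}
For \(f\neq0\) the maximizing balls of \cite{Weigt} are dominant.
So the operator \(\M_{\alpha,\beta}\) defined there satisfies \(\M_{\alpha,\beta}f\leq\N_{1+\alpha+\beta}f\), and Theorem~\ref{theo_restricted} contains \cite[Theorem~1.2]{Weigt}.
\end{rem}

For \(p=1\) and \(f\geq0\) the whole argument is the following chain, in which \(\delta=1/(d+1)\) and the constants depend on \(d\) and \(\alpha\).
\begin{align*}
\|\nabla\M_\alpha f\|_{d/(d-\alpha)}
&\lesssim\|\N_\alpha f\|_{d/(d-\alpha)}
\\
&\lesssim\int\sup_{B\in\B:\,x\in cB}\frac{f_B}{r(B)}\intd x
\\
&\lesssim\int\sup_{B\in\B:\,x\in cB}\frac1{r(B)^d}\int_{cB\cap\{f>f_B/2\}}\Bigl(\frac{f_B}{f(y)}\Bigr)^\delta|\nabla f(y)|\intd y\intd x
\\
&\lesssim\int|\nabla f(y)|\int\frac{\rho(y)^{\alpha\delta}}{(\rho(y)+|x-y|)^{d+\alpha\delta}}\intd x\intd y
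\\
&\lesssim\|\nabla f\|_1.
\end{align*}
Here \(\rho(y)\) is the infimum of the radii of the balls whose domain of integration in the third line contains \(y\), and points with no such ball are left out.
The first two steps are carried out in Section~\ref{sec_reformulation}, the third is Lemma~\ref{lem_weighted}, and the last two are Lemma~\ref{lem_kernel}.
The new point is the factor \((f_B/f(y))^\delta\).
Without it the kernel in the fourth line would be \((\rho(y)+|x-y|)^{-d}\), which just fails to be integrable.

The assumption \(\alpha>0\) enters Theorem~\ref{theo_restricted} through two consequences of \eqref{eq_dominant}.
\begin{enumerate}
\item
The average drops by a fixed factor from \(B\) to \(cB\), so a Poincar\'e inequality controls the average itself and not only the oscillation.
\item
Among dominant balls near a given point, the averages decay like a power of the radius.
\end{enumerate}
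For maximizing balls both observations are in \cite{Weigt}.
The first is combined there with the Poincar\'e inequality to treat \(q=\infty\), and it yields an unweighted form of Lemma~\ref{lem_weighted} in \cite[Section~2]{BGMW}.
The second is the basis of the selection of balls in \cite{Weigt}.
A summation over scales at a fixed point of the graph of \(f\) also appears, for dyadic cubes, in \cite[Section~3]{Weigt}.

\section{Reformulation}
\label{sec_reformulation}

Passing from \(f\) to \(|f|\) changes none of the maximal functions and increases neither \(\|\nabla f\|_p\) nor \(\var f\).
We therefore assume from now on that \(f\) is a Borel function with values in \([0,\infty)\).
The number \(0<\alpha\leq d\) is fixed, \(\sigma_d\) is the volume of the unit ball, and \(a\lesssim b\) means \(a\leq Cb\) with a constant \(C\) that depends only on \(d\) and \(\alpha\).

To obtain weak derivatives we use the easy half of Haj\l{}asz's pointwise description of Sobolev functions \cite{Hajlasz}.

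\begin{lem}
\label{lem_hajlasz}
Let \(1<q\leq\infty\), let \(0\leq g\in L^q(\R^d)\), and let \(u\) be measurable and finite almost everywhere.
Assume that
\[
|u(x)-u(y)|\leq|x-y|(g(x)+g(y))
\]
for all \(x,y\) outside a null set.
Then \(u\) is weakly differentiable and \(\|\partial_iu\|_q\leq2\|g\|_q\) for \(i=1,\ldots,d\).
\end{lem}

\begin{proof}
Fixing one suitable \(y\) shows that \(u\in L^1_\loc(\R^d)\).
For \(\varphi\in C^\infty_{\mathrm c}(\R^d)\) we have
\[
\Bigl|\int u\,\partial_i\varphi\Bigr|
=\lim_{h\rightarrow0}\Bigl|\int\frac{u(x+he_i)-u(x)}h\varphi(x)\intd x\Bigr|
\leq2\|g\|_q\|\varphi\|_{q'}.
\]
The conjugate exponent \(q'\) is finite, so the claim follows by duality.
\end{proof}

\subsection{Removing the Gradient}
\label{subsec_gradient}

Here we deduce Theorem~\ref{theo_main} from Theorem~\ref{theo_restricted}.
The next lemma is the argument of Kinnunen and Saksman \cite{KS} of enlarging a ball, see also \cite[Lemma~2.4]{Weigt}.
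We state it for differences, as is customary in metric spaces \cite{HLNT}.
In this form it requires neither a maximizing ball nor any differentiability of \(\M_\alpha f\).

\begin{lem}
\label{lem_difference}
Let \(\M_\alpha\in\{\Mc_\alpha,\Mu_\alpha\}\) and \(f\in L^1_\loc(\R^d)\).
If \(\M_\alpha f(x)\) and \(\N_\alpha f(x)\) are finite, then for every \(y\in\R^d\)
\[
\M_\alpha f(x)\leq\M_\alpha f(y)+(d-\alpha)|x-y|\,\N_\alpha f(x).
\]
\end{lem}

\begin{proof}
We may assume \(\M_\alpha f(x)>0\).
Let \(B=B(z,r)\) be a ball that competes in the supremum defining \(\M_\alpha f(x)\) and satisfies \(2r^\alpha f_B>\M_\alpha f(x)\).
The balls \(sB\) with \(s\geq1\) compete as well, so \(B\) is dominant and \(r^{\alpha-1}f_B\leq\N_\alpha f(x)\).
Put \(h=|x-y|\).
The ball \(B(z+y-x,r+h)\) contains \(B\) and competes for \(\M_\alpha f(y)\).
By the convexity of \(t\mapsto(1+t)^{\alpha-d}\) this gives
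\[
\M_\alpha f(y)
\geq(1+h/r)^{\alpha-d}r^\alpha f_B
\geq r^\alpha f_B-(d-\alpha)h\,r^{\alpha-1}f_B
\geq r^\alpha f_B-(d-\alpha)h\,\N_\alpha f(x).
\]
Now take the supremum over \(B\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
The function \(\M_\alpha f\) is lower semicontinuous, and it is finite at every Lebesgue point \(x\) of \(f\).
Indeed, the averages over balls \(B\ni x\) with \(r(B)\leq1\) are bounded, and for \(r(B)\geq1\) H\"older's inequality and \(\alpha\leq d/p\) give \(r(B)^\alpha f_B\leq\sigma_d^{-1/p}\|f\|_p\).
Theorem~\ref{theo_restricted} with \(\gamma=\alpha\) bounds \(\|\N_\alpha f\|_q\) by \(C_{d,\alpha}\|\nabla f\|_p\), or by \(C_{d,\alpha}\var f\) in the \(\BV\) case.
By Lemma~\ref{lem_difference}, used also with \(x\) and \(y\) exchanged, Lemma~\ref{lem_hajlasz} applies to \(u=\M_\alpha f\) and \(g=(d-\alpha)\N_\alpha f\).
This proves the weak differentiability and \eqref{eq_main}.
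\end{proof}

\subsection{Removing the Fractional Exponent}

The following lemma reduces Theorem~\ref{theo_restricted} to its case \(\gamma=0\).

\begin{lem}
\label{lem_exponent}
Let \(1\leq p<\infty\), \(0\leq\gamma\leq d/p\) and \(1/q=1/p-\gamma/d\).
Then every \(f\in L^1_\loc(\R^d)\) satisfies
\[
\|\N_\gamma f\|_q\leq\sigma_d^{-\gamma/d}\|\N_0f\|_p.
\]
\end{lem}

\begin{proof}
Assume that the right side is finite and put \(\theta=\gamma p/d\in[0,1]\).
Let \(B\in\B\) have radius \(r\).
On \(cB\supset B\) we have \(\N_0f\geq f_B/r\), and hence \(r^{d/p}f_B/r\leq\sigma_d^{-1/p}\|\N_0f\|_p\).
For \(\theta=1\) this is the claim.
For \(\theta<1\) and \(x\in cB\) we get
\[
r^{\gamma-1}f_B
=\bigl(r^{d/p}f_B/r\bigr)^\theta(f_B/r)^{1-\theta}
\leq\sigma_d^{-\gamma/d}\|\N_0f\|_p^\theta\,\N_0f(x)^{1-\theta}.
\]
Take the supremum over \(B\) and then the \(L^q\) norm, using \((1-\theta)q=p\).
\end{proof}

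\section{Restricted Maximal Operator}
\label{sec_restricted}

This section contains the proof of Theorem~\ref{theo_restricted}.
We abbreviate
\[
\kappa=\frac{d+1}d,
\qquad
\delta=1-\frac1\kappa=\frac1{d+1}.
\]

\subsection{Weighting the Poincar\'e Inequality}

We need the Sobolev-Poincar\'e inequality with the subcritical exponent \(\kappa\): for a ball \(A\) and \(0\leq g\in W^{1,1}(A)\),
\begin{equation}
\label{eq_poincare}
\Bigl(\fint_A|g-g_A|^\kappa\Bigr)^{1/\kappa}\leq C_d\,r(A)^{1-d}\int_A|\nabla g|.
\end{equation}
It holds for every \(d\geq1\).
Since \((d-1)\kappa<d\), it follows by Minkowski's inequality from the standard bound
\(|g(x)-g_A|\leq C_d\int_A|x-y|^{1-d}|\nabla g(y)|\intd y\)
for almost every \(x\in A\), see \cite[Lemma~7.16]{GT}.

Inserting truncations and powers of a function into a Sobolev inequality is a classical device, familiar from the work of Maz'ya \cite{Mazya} and Moser \cite{Moser}.
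For a dominant ball \(B\) it produces the weight
\[
w_B(y)=
\begin{cases}
(f_B/f(y))^\delta,&y\in cB\text{ and }f(y)>f_B/2,\\
0,&\text{otherwise}.
\end{cases}
\]

\begin{lem}
\label{lem_weighted}
Let \(1\leq p<\infty\), \(f\in W^{1,p}(\R^d)\) and \(B\in\B\).
Then
\[
\frac{f_B}{r(B)}\lesssim\Bigl(\frac1{r(B)^d}\int w_B|\nabla f|^p\Bigr)^{1/p}.
\]
\end{lem}

\begin{proof}
Write \(a=f_B>0\) and \(r=r(B)\), and set \(g=\max\{f,a/2\}^{1/\kappa}\).
By the chain rule \(g\in W^{1,1}(cB)\), with \(|\nabla g|\leq f^{-\delta}|\nabla f|\) almost everywhere on \(\{f>a/2\}\) and \(\nabla g=0\) almost everywhere else.
From \(f\leq g^\kappa\leq f+a/2\), Jensen's inequality and \(f_{cB}\leq a/4\) we get
\[
\Bigl(\fint_Bg^\kappa\Bigr)^{1/\kappa}\geq a^{1/\kappa},
\qquad
g_{cB}\leq\Bigl(\fint_{cB}g^\kappa\Bigr)^{1/\kappa}\leq(3a/4)^{1/\kappa}.
\]
The triangle inequality in \(L^\kappa(B)\) and \eqref{eq_poincare} for \(A=cB\) therefore give
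\begin{align*}
\bigl(1-(3/4)^{1/\kappa}\bigr)a^{1/\kappa}
&\leq\Bigl(\fint_B|g-g_{cB}|^\kappa\Bigr)^{1/\kappa}
\leq\Bigl(c^d\fint_{cB}|g-g_{cB}|^\kappa\Bigr)^{1/\kappa}
\\
&\lesssim r^{1-d}\int_{cB\cap\{f>a/2\}}f^{-\delta}|\nabla f|.
\end{align*}
Multiplying by \(a^\delta/r\) yields \(a/r\lesssim r^{-d}\int w_B|\nabla f|\).
The claim follows from H\"older's inequality, because the measure \(r^{-d}w_B(y)\intd y\) has mass at most \(2\sigma_dc^d\).
\end{proof}

\subsection{Integrating over All Scales}

We collect the weights of all dominant balls in the kernel
\[
K(x,y)=\sup\bigl\{r(B)^{-d}w_B(y):B\in\B,\ x\in cB\bigr\}.
\]
It is Borel measurable, because it arises by inserting \(t=f(y)\) into a lower semicontinuous function of \((x,y,t)\).

\begin{lem}
\label{lem_kernel}
Let \(f\in L^1_\loc(\R^d)\).
Then \(\int K(x,y)\intd x\lesssim1\) for every \(y\in\R^d\).
\end{lem}

\begin{proof}
Only the balls in
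\[
\B_y=\{B\in\B:y\in cB,\ f_B<2f(y)\}
\]
contribute to \(K(\cdot,y)\).
We may assume that there are such balls, and we let \(\rho\) be the infimum of their radii.

Let \(A,B\in\B_y\) with \(r(A)\leq r(B)\).
Their centers are less than \(2c\,r(B)\) apart, so \(B\subset sA\) for \(s=3c\,r(B)/r(A)\).
Since \(A\) is dominant and \(f_A<2f(y)\), we obtain
\[
f_B\leq(3c)^df_{sA}\leq2(3c)^ds^{-\alpha}f_A\lesssim\Bigl(\frac{r(A)}{r(B)}\Bigr)^\alpha f(y).
\]
Taking the infimum over \(A\) shows that every \(B\in\B_y\) satisfies
\[
0<w_B(y)\lesssim\Bigl(\frac\rho{r(B)}\Bigr)^{\alpha\delta}.
\]
In particular \(\rho>0\).
If moreover \(x\in cB\), then \(\rho+|x-y|\leq3c\,r(B)\).
Hence
\[
\int K(x,y)\intd x
\lesssim\int\frac{\rho^{\alpha\delta}}{(\rho+|x-y|)^{d+\alpha\delta}}\intd x
=\int\frac{\intd x}{(1+|x|)^{d+\alpha\delta}}
\lesssim1.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_restricted}]
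By Lemma~\ref{lem_exponent} and \(\sigma_d^{-\gamma/d}\leq\max\{1,\sigma_d^{-1}\}\) it is enough to consider \(\gamma=0\).
Let \(f\in W^{1,p}(\R^d)\).
Lemma~\ref{lem_weighted} gives
\[
\N_0f(x)\lesssim\Bigl(\int K(x,y)|\nabla f(y)|^p\intd y\Bigr)^{1/p}
\]
for every \(x\).
By Tonelli's theorem and Lemma~\ref{lem_kernel},
\[
\|\N_0f\|_p
\lesssim\Bigl(\int|\nabla f(y)|^p\int K(x,y)\intd x\intd y\Bigr)^{1/p}
\lesssim\|\nabla f\|_p.
\]

Now let \(f\in\BV(\R^d)\).
Mollification gives nonnegative \(f_n\in W^{1,1}(\R^d)\) with \(\|f_n-f\|_1\rightarrow0\) and \(\|\nabla f_n\|_1\leq\var f\).
Since \(\alpha\leq d\), every ball \(B\) satisfies
\[
\sup_{s\geq1}s^\alpha|(f_n)_{sB}-f_{sB}|\leq\frac{\|f_n-f\|_1}{\lm B}\rightarrow0.
\]
The inequality \eqref{eq_dominant} is strict, so each \(B\in\B(f)\) belongs to \(\B(f_n)\) for all large \(n\).
Thus \(\N_0f\leq\liminf_n\N_0f_n\) pointwise, and Fatou's lemma yields
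\[
\|\N_0f\|_1\leq\liminf_{n\rightarrow\infty}\|\N_0f_n\|_1\lesssim\var f.
\qedhere
\]
\end{proof}

\end{document}
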